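\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{condition}[thm]{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[A short proof of limit theorems for CTRW]{A short proof of the limit theorems for continuous time random walks driven by a Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jara and Komorowski found the scaling limits of a continuous time random walk whose waiting times and jumps are observables of a Markov chain with a spectral gap. We give a short proof of their theorems, common to the Gaussian, the uncoupled stable and the coupled stable regimes. The joint convergence of the partial sums comes from one exponential martingale, built by the contraction principle. The convergence of the walk then follows because the walk is a linear function of its spatial component, so that only step functions have to be considered.
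\end{abstract}

\maketitle

\section{Introduction}

A continuous time random walk (CTRW) describes a particle that rests for a random time, jumps by a random amount and then starts over. The model goes back to \cite{MW} and is a standard description of anomalous transport. Here the rests and the jumps are read off a stationary Markov chain $\{X_n,\,n\ge0\}$ with state space $E$. Given measurable $\tau:E\to(0,\infty)$ and $V:E\to\R$, put
\begin{equation}\label{walk}
t_n:=\sum_{k=0}^{n-1}\tau(X_k),\qquad n(t):=\max[n:\,t_n\le t],\qquad W(t):=\sum_{k=0}^{n(t)-1}V(X_k).
\end{equation}
The problem is to find the limit of $N^{-\al/\beta}W(Nt)$, as $N\to\infty$, when $\tau$ and $V$ are attracted to stable laws of indices $\al\in(0,1)$ and $\beta\in(0,2]$.

The i.i.d.\ case is treated in \cite{BMS,MS,SH}. One first shows that the rescaled sums of $(V,\tau)$ converge to a L\'evy process $(S,T)$, and then composes $S$ with the inverse of $T$. Jara and Komorowski carried out both steps for chains with a spectral gap, see \cite[Theorems 2.8 and 2.9]{JK}. For the first step they extend the method of \cite{JKO}. They solve the Poisson equation for $V$, study the tails of its solution, truncate $\tau$, and check the hypotheses of a two dimensional version of the martingale limit theorem of \cite{DR}. The case $\beta=2$ needs a separate argument, based on \cite{BE}. For the second step they use an $M_1$ composition theorem if $S$ and $T$ never jump together, and match the plateaus of the inverse processes otherwise.

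Other approaches to both steps are available. In \cite{CM} stable limits for chains are deduced from limit theorems for mixing sequences, such as those of \cite{TK}. In \cite{EJV} the convergence of real valued sums to stable laws is obtained, under weaker assumptions on the chain, from a version of the principle of conditioning for conditional characteristic functions. For the second step, the most economical argument we know is that of Straka and Henry \cite[Proposition 2.3]{SH}. They show that the walk is a $J_1$-continuous function of the pair of sums. Their proof uses the continuity of the inverse map, two sequential criteria for $J_1$ convergence and an analysis of cases. Linearly interpolated walks are studied in \cite{MZ}.

We give a proof of the theorems of \cite{JK} that uses none of these results. It rests on two observations. Let $P$ be the transition operator, $\pi$ the invariant law and $R:=P-\pi$. The first observation is that $\phi\mapsto R(f\phi)$ is a strict contraction of $L^2(\pi)$ whenever $|f|=1$, however heavy the tails of the phase of $f$ may be. Hence there are a function $u$ and a \emph{constant} $\kappa$ with
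\[
P(fu)=u+\kappa .
\]
This identity gives an exact martingale, and through it the conditional characteristic function of an increment after any bounded stopping time. Tightness and the limit law follow together, for all $\beta\in(0,2]$, see Appendix \ref{appB}. The second observation is that the walk depends linearly and contractively on its spatial component. Its continuity in $J_1$ thus reduces to the case of step functions, where it is evident, see Lemma \ref{lm-map}.

The function $u$ is a perturbed test function in the sense of \cite{Ku}. It plays the role of the corrector of \cite{GL}, and of the leading eigenfunction in the Nagaev--Guivarc'h method (see \cite{HP}), but no spectral perturbation theory is needed to construct it. Conditional characteristic functions are also the main tool of \cite{EJV}. The map $\Phi$ of Section \ref{sec-map} and its continuity are due to \cite{SH}; our contribution there is the short proof. Apart from textbook facts on the Skorokhod topologies and on L\'evy processes, we quote only Aldous' tightness criterion and Skorokhod's representation theorem.

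\section{Preliminaries and the main results}

\subsection{The chain}

Let $E$ be a Polish space and let $\{X_n,\,n\ge0\}$ be a Markov chain on $E$ with kernel $P$, started from an invariant probability measure $\pi$. We write $\pi(\phi):=\int\phi\,d\pi$ and $\|\cdot\|$ for the norm of the complex space $L^2(\pi)$. The conditions below are those of \cite{JK}.

\begin{condition}\label{gap}
There is $a<1$ such that $\|P\phi\|\le a\|\phi\|$ whenever $\pi(\phi)=0$.
\end{condition}

Equivalently, the operator $R\phi:=P\phi-\pi(\phi)$ has norm at most $a$.

\begin{condition}\label{dens}
We have $P=P_a+Q$, where $Q$ is a non-negative kernel and $P_a(x,dy)=p(x,y)\pi(dy)$, with $p\ge0$ measurable and $\sup_y\|p(\cdot,y)\|<\infty$.
\end{condition}

We say that $F:E\to[0,\infty)$ has \emph{dominated tails} if, for some constant $C$,
\[
Q(x,[F\ge\la])\le C\,P_a(x,[F\ge\la]),\qquad x\in E,\ \la\ge0 .
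\]

\subsection{The waiting times}

\begin{condition}\label{tau}
The function $\tau$ has dominated tails, $\inf\tau>0$, and
$\la^\al\pi[\tau\ge\la]\to c_\al$ as $\la\to\infty$, for some $\al\in(0,1)$ and $c_\al>0$.
\end{condition}

\subsection{The jumps}

\begin{condition}\label{V}
Either $V\in L^2(\pi)$ and $\pi(V)=0$, in which case we set $\beta:=2$, or the following holds for some $\beta\in(0,2)$. The function $|V|$ has dominated tails, $\la^\beta\pi[\pm V\ge\la]\to c_\beta^\pm$ as $\la\to\infty$, where $c_\beta^++c_\beta^->0$, and $\pi(V)=0$ if $\beta>1$.
\end{condition}

Let $\rho(\la):=c|\la|^{\beta/\al}$, where $c>0$ is any constant. We consider three regimes.
\begin{itemize}
\item[(G)] $\beta=2$.
\item[(U)] $\beta<2$ and $\pi[\tau\ge\la,\,|V|\ge\la]\le C\la^{-\gamma}$ for some $\gamma>\al\vee\beta$ and all $\la>0$.
\item[(C)] $\beta<2$ and $\pi[|\tau-\rho\circ V|\ge\la]\le C\la^{-\gamma}$ for some $\gamma>\al$ and all $\la>0$.
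\end{itemize}
Conditions \ref{gap}--\ref{V} and one of (G), (U), (C) are assumed from now on. For $K\ge1$ let
\[
v_K:=\pi\big(V1_{[|V|\le K]}\big)\ \text{ if }\beta=1,\qquad v_K:=0\ \text{ otherwise}.
\]

\subsection{The limit of the partial sums}

Write $\cD:=D[0,\infty)$ and $\cD_d:=D([0,\infty),\R^d)$. Recall that $x_n\to x$ in $J_1$ if and only if there are increasing homeomorphisms $\la_n$ of $[0,\infty)$ such that $\la_n\to\mathrm{id}$ and $x_n\circ\la_n\to x$ locally uniformly. Convergence in $J_1$ implies convergence in $M_1$. If the limit is continuous, both amount to locally uniform convergence. See \cite{Bi,Wh} for these facts. Define
\begin{equation}\label{sums}
z_K:=\left(\frac{V-v_K}{K^{1/\beta}},\frac{\tau}{K^{1/\al}}\right),\qquad
Z^{(K)}_t=\big(S^{(K)}_t,T^{(K)}_t\big):=\sum_{k=0}^{[Kt]-1}z_K(X_k).
\end{equation}
Let $\ell(\la)$ equal $0$, $\la1_{[|\la|\le1]}$ or $\la$, according as $\beta<1$, $\beta=1$ or $\beta>1$. For $\beta<2$ let $\nu_\beta(d\la):=\beta c_\beta^\pm|\la|^{-1-\beta}d\la$ on $[\pm\la>0]$. Put
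\[
\psi_T(\xi_2):=\int_0^\infty(e^{i\xi_2\la}-1)\frac{\al c_\al\,d\la}{\la^{1+\al}},\qquad
\psi_S(\xi_1):=\int\big(e^{i\xi_1\la}-1-i\xi_1\ell(\la)\big)\nu_\beta(d\la).
\]
Let $(S,T)$ be the L\'evy process with $\E e^{i\xi_1S_t+i\xi_2T_t}=e^{t\psi(\xi)}$, where
\begin{equation}\label{psi}
\psi(\xi):=\begin{cases}
-\sigma^2\xi_1^2/2+\psi_T(\xi_2)&\text{in case (G)},\\
\psi_S(\xi_1)+\psi_T(\xi_2)&\text{in case (U)},\\
\int\big(e^{i\xi_1\la+i\xi_2\rho(\la)}-1-i\xi_1\ell(\la)\big)\nu_\beta(d\la)&\text{in case (C)}.
\end{cases}
\end{equation}
Here $\sigma^2:=\pi(V^2)+2\sum_{j\ge1}\pi(VP^jV)$. It is non-negative, being equal to $\|\chi\|^2-\|P\chi\|^2$ for $\chi:=\sum_{j\ge0}P^jV$.

\begin{thm}\label{joint}
As $K\to\infty$, the processes $Z^{(K)}$ converge in law to $(S,T)$ in the $J_1$ topology of $\cD_2$. In every case $T$ is the $\al$-stable subordinator with exponent $\psi_T$.
\end{thm}

This contains \cite[Theorems 2.5--2.7]{JK}. In case (G) the process $S$ is continuous, so the topology on the first coordinate can be taken locally uniform. The proof is given in Appendices \ref{appA} and \ref{appB}.

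\subsection{The limit of the walks}

Let $K:=N^\al$ and
\[
W_N(t):=N^{-\al/\beta}\big[W(Nt)-v_K\,n(Nt)\big].
\]
Unless $\beta=1$, this is just $N^{-\al/\beta}W(Nt)$. Let $\widehat W_N$ be the linear interpolation of $W_N$ between the times $t_n/N$, $n\ge0$. Put $s(t):=\inf[u:\,T_u>t]$ and $S_u:=0$ for $u<0$, and define
\begin{equation}\label{zeta}
\zeta_t:=S_{s(t)},\qquad \zeta^-:=\lim_{\delta\to0+}S_{s(\cdot)-\delta}.
\end{equation}
The limit is taken in $J_1$. We shall see that it exists almost surely.

\begin{thm}\label{main}
As $N\to\infty$, the following hold.
\begin{itemize}
\item[i)] In all three cases $W_N$ converges in law to $\zeta^-$ in the $J_1$ topology of $\cD$.
\item[ii)] In cases {\rm(G)} and {\rm(U)} we have $\zeta^-=\zeta$ a.s., and both $W_N$ and $\widehat W_N$ converge in law to $\zeta$ in the $M_1$ topology.
\item[iii)] In case {\rm(G)} the processes $\widehat W_N$ converge in law to $\zeta$ in $C[0,\infty)$.
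\end{itemize}
\end{thm}

This contains Theorems 2.8 and 2.9 of \cite{JK}.

\medskip
{\bf Remark 1.} Condition \ref{dens} and the domination of tails serve only to show that
\begin{equation}\label{weak}
P\big(\tau^{\al/2}+|V|^{\beta/2}\big)\in L^2(\pi),
\end{equation}
so they can be replaced by \eqref{weak}. For $\beta=1$, it is further assumed in \cite{JK} that the functions $P(V1_{[|V|\le K]})$ are bounded in some $L^q(\pi)$, $q>1$. We do not need this.

\medskip
{\bf Remark 2.} For $\beta=1$ the centering is displayed in \cite{JK} for the partial sums and in Corollary 4.5, but not in Theorems 2.8 and 2.9. It has to be understood there as well. Indeed, if $v_K\to v$, the uncentered sums converge to $(S_u+vu,T_u)$. The argument of Section \ref{sec3} then shows that $N^{-\al}W(Nt)$ converges to $\zeta_t^-+vs(t)$. For $v=0$, e.g.\ for symmetric $V$, this is the statement as printed. For $v\ne0$ the limit has a different law, since $s(t)>0$ for $t>0$. This happens already for an i.i.d.\ sequence in which $V-1$ is standard Cauchy and independent of $\tau$.

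\section{The proof of Theorem \ref{main}}\label{sec3}

\subsection{A map on paths}\label{sec-map}

Let $\cY$ be the set of non-decreasing, unbounded functions $y$ on $[0,\infty)$ with $y(0)=0$. They need not be right continuous. For $y\in\cY$ and $t\ge0$ the set $I_t:=[u:\,y(u)\le t]$ is an interval of the form $[0,b]$ or $[0,b)$. For $x\in\cD$ define
\[
\Phi(x,y)(t):=\begin{cases}x(b),&\text{if }I_t=[0,b],\\ x(b-),&\text{if }I_t=[0,b).\end{cases}
\]
Three properties are immediate from the definition.
\begin{itemize}
\item[1)] $\Phi$ is linear in $x$, and $|\Phi(x,y)(t)|\le\sup_{[0,U]}|x|$ for $t<y(U)$.
\item[2)] $\Phi(1_{[u,\infty)},y)=1_{[y(u),\infty)}$, since both sides equal $1$ at $t$ exactly when $u\in I_t$.
\item[3)] $\Phi(x\circ\la,y\circ\la)=\Phi(x,y)$ for every increasing homeomorphism $\la$ of $[0,\infty)$.
\end{itemize}
On a compact interval every c\`adl\`ag function is a uniform limit of right continuous step functions. So 1) and 2) show that $\Phi(x,y)\in\cD$.

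\begin{lemma}\label{lm-map}
Suppose that $x_n\to x$ locally uniformly in $\cD$, that $y_n\to y$ pointwise in $\cY$, and that $y$ is strictly increasing. Then $\Phi(x_n,y_n)\to\Phi(x,y)$ in $J_1$.
\end{lemma}

\begin{proof}
Fix $U,\ep>0$. Choose $0=u_0<\dots<u_m=U$ and $\bar x=\sum_{j=0}^mb_j1_{[u_j,\infty)}$ with $\sup_{[0,U]}|x-\bar x|\le\ep$. The points $y(u_j)$ are distinct, hence so are the points $y_n(u_j)$ for large $n$. Let $\Lambda_n$ be the homeomorphism of $[0,\infty)$ that sends each $y(u_j)$ to $y_n(u_j)$, is affine in between and has slope one after $y(U)$. Then $\Lambda_n\to\mathrm{id}$ uniformly, and by 2)
\[
\Phi(\bar x,y_n)\circ\Lambda_n=\Phi(\bar x,y).
\]
If $t<y(U)$, then $\Lambda_n(t)<y_n(U)$. Applying 1) to $x_n-\bar x$ and to $x-\bar x$ we get
\[
|\Phi(x_n,y_n)(\Lambda_n(t))-\Phi(x,y)(t)|\le2\ep+\sup_{[0,U]}|x_n-x| .
\]
It remains to let $\ep\to0$ and $U\to\infty$ slowly enough with $n$.
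\end{proof}

\subsection{The case of the walk $W_N$}

Recall that $K=N^\al$, so $T^{(K)}_{k/K}=t_k/N$. For $y=T^{(K)}$ we therefore have $I_t=[0,(n(Nt)+1)/K)$, and
\[
W_N=\Phi\big(S^{(K)},T^{(K)}\big).
\]
Both $W_N$ and $\widehat W_N$ are measurable functions of $Z^{(K)}$. By Theorem \ref{joint} and Skorokhod's representation theorem \cite[Theorem 6.7]{Bi} we may thus assume that $Z^{(K)}\to(S,T)$ a.s.\ in $J_1$, and argue path by path. Let $\la_N$ be the corresponding time changes. The stable subordinator $T$ is a.s.\ strictly increasing and unbounded. Property 3) and Lemma \ref{lm-map} give
\begin{equation}\label{conv}
W_N=\Phi\big(S^{(K)}\circ\la_N,T^{(K)}\circ\la_N\big)\longrightarrow\Phi(S,T)\quad\text{in }J_1 .
\end{equation}

To identify the limit, let $y_\delta(0):=0$ and $y_\delta(u):=T_{(u+\delta)-}$ for $u>0$. Since $T_{w-}\le t$ if and only if $w\le s(t)$, the interval $I_t$ corresponding to $y_\delta$ is $[0,(s(t)-\delta)^+]$. Hence $\Phi(S,y_\delta)=S_{s(\cdot)-\delta}$. As $\delta\to0+$, we have $y_\delta\to T$ pointwise. By Lemma \ref{lm-map} the limit in \eqref{zeta} exists and equals $\Phi(S,T)$. This proves i).

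In cases (G) and (U) the L\'evy processes $S$ and $T$ are independent, so a.s.\ they have no common jump time. The values $\Phi(S,T)(t)$ and $S_{s(t)}$ can differ only if $T_{s(t)}>t$. But $T_{s(t)-}\le t$, so in that case $T$ jumps at $s(t)$ and $S$ is continuous there. Thus $\zeta^-=\zeta$.

\subsection{The case of the interpolated walk}

Assume (G) or (U). Recall from \cite[Chapter 12]{Wh} that the $M_1$ distance $\mathrm d_L$ on $D[0,L]$ is computed as follows. Two points traverse the two completed graphs continuously and monotonically, and one takes the infimum, over all such motions, of the largest distance between them. Convergence in $\cD$ means convergence in $\mathrm d_L$ for every continuity point $L>0$ of the limit. Fix such a point $L$ of $\zeta$. In view of \eqref{conv} it suffices to show that $\mathrm d_L(W_N,\widehat W_N)\to0$.

Write $(r_k,w_k):=(T^{(K)}_{k/K},S^{(K)}_{k/K})$ for the nodes of the walk, and let $m$ be such that $r_m\le L<r_{m+1}$. Since $T$ is unbounded, $(m+1)/K$ stays bounded as $N\to\infty$. The jumps of $Z^{(K)}\circ\la_N$ converge locally uniformly to those of $(S,T)$, and $S$, $T$ never jump together. Hence
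\[
\ep_N:=\max_{0\le k\le m}\,\min\big(r_{k+1}-r_k,\,|w_{k+1}-w_k|\big)\to0 .
\]

Between two consecutive nodes the completed graph of $W_N$ consists of the two legs of a right triangle, and the graph of $\widehat W_N$ is its hypotenuse. If the vertical leg is the shorter one, move the two points with equal abscissae. Otherwise move them with equal ordinates. In both cases the point on the hypotenuse waits while the short leg is traversed, and the distance never exceeds the length of that leg. On the last piece $[r_m,L]$ use equal abscissae. This gives
\[
\mathrm d_L(W_N,\widehat W_N)\le\ep_N\vee|w_{m+1}-w_m| .
\]
If $|w_{m+1}-w_m|>\ep_N$, then $r_{m+1}\le L+\ep_N$, and so
\[
|w_{m+1}-w_m|\le\sup_{L\le t\le L+\ep_N}|W_N(t)-W_N(L)| .
\]
The right hand side tends to $0$ by \eqref{conv} and the continuity of $\zeta$ at $L$. This proves ii).

In case (G) both $S$ and $s(\cdot)$ are continuous. So $\zeta$ is continuous, the convergence of $\widehat W_N$ is locally uniform, and iii) follows. \qed

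\appendix

\section{The proof of Theorem \ref{joint}}\label{appA}

We derive the theorem from the following result, proved in Appendix \ref{appB}. Here $K$ tends to infinity along an arbitrary sequence, and $C$ denotes constants independent of $K$.

\begin{prop}\label{general}
Assume only Condition \ref{gap}, and let $z_K:E\to\R^d$ be any measurable functions. For $\xi\in\R^d$ put $f_K:=e^{i\xi\cdot z_K}$ and $g_K:=\sqrt K(f_K-1)$. Suppose that for every $\xi$:
\begin{itemize}
\item[a)] $K\pi(f_K-1)$ converges to a finite limit $\psi_0(\xi)$,
\item[b)] $g_K$ converges pointwise to some $g$, and $|g_K|\le G$ for some $G$ with $PG\in L^2(\pi)$.
\end{itemize}
Then $g\in L^2(\pi)$. If $Z$ is a L\'evy process with exponent
\[
\psi(\xi)=\psi_0(\xi)+\sum_{j\ge1}\pi(gR^jg),
\]
then $\sum_{k=0}^{[Kt]-1}z_K(X_k)$, $t\ge0$, converges in law to $Z$ in the $J_1$ topology of $\cD_d$.
\end{prop}

We check a) and b) for the functions \eqref{sums}. Write $z_K=(x_K-m_K,y_K)$, where
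\[
x_K:=K^{-1/\beta}V,\qquad y_K:=K^{-1/\al}\tau,\qquad m_K:=K^{-1/\beta}v_K=\pi(\ell(x_K)).
\]
If $\beta=1$, then $|v_K|\le K^{1/4}\pi(|V|^{3/4})$. Hence $\sqrt K\,m_K\to0$ in all cases.

\subsection*{The proof of b)}

Clearly $g_K\to g$ pointwise, with $g=i\xi_1V$ if $\beta=2$ and $g=0$ otherwise. Since $|e^{iw}-1|\le2|w|^q$ for $q\in(0,1]$, we have
\[
|g_K|\le C\big(1+|V|^{\beta/2}+\tau^{\al/2}\big).
\]
So we only need \eqref{weak}. If $F$ has dominated tails, integration over level sets gives $P(F^q)\le CP_a(F^q)$. By Minkowski's inequality and Condition \ref{dens},
\[
\|P(F^q)\|\le C\int\|p(\cdot,y)\|F^q(y)\,\pi(dy)\le C\pi(F^q).
\]
This is finite for $F=\tau$, $q=\al/2$, and for $F=|V|$, $q=\beta/2$ when $\beta<2$. When $\beta=2$ we have $\|P|V|\|\le\|V\|$.

\subsection*{The proof of a)}

This involves only the law of $(V,\tau)$ under $\pi$, and is the classical computation for independent variables. We use the following standard fact.

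\begin{lemma}\label{rv}
Suppose that $\la^b\pi[\pm U\ge\la]\to c^\pm$ as $\la\to\infty$, and let $\nu(d\la):=bc^\pm|\la|^{-1-b}d\la$ on $[\pm\la>0]$. Let $F$ be continuous outside a finite set, with $|F(\la)|\le C\min(|\la|^q,|\la|^r)$ for some $0\le q<b<r$. Then $K\pi(F(K^{-1/b}U))\to\int F\,d\nu$.
\end{lemma}

\begin{proof}
The tails of the measures $\nu_K:=K\pi[K^{-1/b}U\in\cdot\,]$ converge to those of $\nu$. Hence the integrals of $F$ over $[\delta\le|\la|\le1/\delta]$ converge. Moreover $\nu_K[|\la|\ge w]\le Cw^{-b}$ for all $w>0$. Summing over dyadic shells, we see that the rest of the line contributes at most $C(\delta^{r-b}+\delta^{b-q})$.
\end{proof}

Put
\[
\Psi_K:=K\pi\big(e^{i\xi_1x_K+i\xi_2y_K}-1-i\xi_1\ell(x_K)\big),
\]
so that $\pi(f_K)=e^{-i\xi_1m_K}(1+i\xi_1m_K+\Psi_K/K)$. As $m_K^2=o(1/K)$, it suffices to show that $\Psi_K$ converges. Its limit is then $\psi_0(\xi)$.

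\medskip
\emph{Cases {\rm(G)} and {\rm(U)}.} The integrand in $\Psi_K$ equals
\[
\big(e^{i\xi_1x_K}-1-i\xi_1\ell(x_K)\big)+\big(e^{i\xi_2y_K}-1\big)+\big(e^{i\xi_1x_K}-1\big)\big(e^{i\xi_2y_K}-1\big).
\]
In case (U) the first term contributes $\psi_S(\xi_1)$ in the limit, by Lemma \ref{rv}. In case (G) it contributes $-\xi_1^2\pi(V^2)/2$, by dominated convergence. The second term contributes $\psi_T(\xi_2)$, again by the lemma. The third is bounded by $CAB$, where $A:=1\wedge|x_K|$ and $B:=1\wedge y_K$. For $\ep\in(0,1)$ we have
\[
AB\le\ep(A^2+B)+1_{[A>\ep,\,B>\ep^2]} .
\]
The numbers $K\pi(A^2+B)$ are bounded, by the lemma and, in case (G), by $V\in L^2(\pi)$. Next, $K\pi[A>\ep,\,B>\ep^2]\to0$. Indeed, in case (G) this quantity is at most $K\pi[|V|>\ep\sqrt K]$. In case (U) both $|V|$ and $\tau$ exceed $\ep^2K^{1/(\al\vee\beta)}$ on the set in question, so it is at most $C\ep^{-2\gamma}K^{1-\gamma/(\al\vee\beta)}$. Since $\ep$ is arbitrary, the third term contributes nothing.

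\medskip
\emph{Case {\rm(C)}.} Take $q\in(\al,\gamma\wedge1)$. Replacing $y_K$ by $\rho(x_K)=K^{-1/\al}\rho\circ V$ changes $\Psi_K$ by at most
\[
CK^{1-q/\al}\,\pi\big(|\tau-\rho\circ V|^q\big)\to0 .
\]
Now apply Lemma \ref{rv} to $U=V$ and $F(\la)=e^{i\xi_1\la+i\xi_2\rho(\la)}-1-i\xi_1\ell(\la)$. The required bound near $0$ holds because $\beta/\al>\beta$. Thus $\psi_0$ is given by the last line of \eqref{psi}.

\medskip
Finally, $\sum_{j\ge1}\pi(gR^jg)$ vanishes if $\beta<2$, and equals $-\xi_1^2\sum_{j\ge1}\pi(VP^jV)$ if $\beta=2$. So the exponent in Proposition \ref{general} is \eqref{psi} in all three cases. Taking $\xi_1=0$ in $\Psi_K$ shows that always $\psi(0,\xi_2)=\psi_T(\xi_2)$. Theorem \ref{joint} follows. \qed

\section{The proof of Proposition \ref{general}}\label{appB}

We use Aldous' criterion in the following form, see \cite{Al} or \cite[Theorems 16.10 and 16.11]{Ka}. Let $Z^{(K)}$ and $Z$ have paths in $\cD_d$, and let the finite dimensional distributions of $Z^{(K)}$ converge to those of $Z$. Suppose that
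\begin{equation}\label{aldous}
Z^{(K)}_{\eta_K+\delta_K}-Z^{(K)}_{\eta_K}\to0\quad\text{in probability}
\end{equation}
for all uniformly bounded stopping times $\eta_K$ of $Z^{(K)}$ and all positive constants $\delta_K\to0$. Then $Z^{(K)}$ converges in law to $Z$ in $J_1$.

By stationarity we may work with $Z^{(K)}_t:=Y_{[Kt]}$, where $Y_n:=\sum_{k=1}^nz_K(X_k)$. Let $\cF_n:=\sigma(X_0,\dots,X_n)$. In the first two steps $\xi$ is fixed.

\medskip
{\bf Step 1. The corrector.} Since $|f_K|=1$, the norms $\|g_K\|^2=-2K\operatorname{Re}\pi(f_K-1)$ are bounded, by a). We have $\pi(G)=\pi(PG)<\infty$, so b) and dominated convergence give $g_K\to g$ in $L^1(\pi)$. Hence $g\in L^2(\pi)$ and $g_K\to g$ weakly in $L^2(\pi)$. Also $Pg_K\to Pg$ wherever $PG<\infty$, and $|Pg_K|\le PG$. Therefore $Rg_K\to Rg$ in the norm of $L^2(\pi)$.

The operators $R$ and $\phi\mapsto R(f_K\phi)$ have norm at most $a<1$. So the equations
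\[
h_K=R(g_K+f_Kh_K),\qquad h=R(g+h)
\]
have unique solutions in $L^2(\pi)$. These have mean zero, and $h=\sum_{j\ge1}R^jg$. Subtracting the equations we get
\[
(1-a)\|h_K-h\|\le\|R(g_K-g)\|+\|(f_K-1)h\|\to0,
\]
where the last term tends to $0$ because $f_K\to1$ pointwise and boundedly.

Put $u_K:=1+K^{-1/2}h_K$. Then $f_Ku_K=1+K^{-1/2}(g_K+f_Kh_K)$, so $R(f_Ku_K)=u_K-1$. In other words, $\pi$-a.e.,
\begin{equation}\label{key}
P(f_Ku_K)=u_K+\kappa_K,\qquad\text{where }\kappa_K:=\pi(f_Ku_K)-1 .
\end{equation}
Using $\pi(h_K)=0$, the weak convergence of $g_K$ and the strong convergence of $h_K$, we obtain
\begin{equation}\label{kappa}
K\kappa_K=K\pi(f_K-1)+\pi(g_Kh_K)\longrightarrow\psi_0(\xi)+\pi(gh)=\psi(\xi).
\end{equation}

The function $u_K$ is close to $1$ along the whole trajectory: for every $L>0$,
\begin{equation}\label{max}
\ep_K:=\E\max_{0\le n\le LK}|u_K(X_n)-1|\to0 .
\end{equation}
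Indeed, by stationarity $\ep_K^2\le b^2/K+(L+1)\,\pi(|h_K|^21_{[|h_K|>b]})$ for every $b>0$. The functions $|h_K|^2$ are uniformly integrable, since $h_K$ converges in $L^2(\pi)$. Let $K\to\infty$ and then $b\to\infty$.

\medskip
{\bf Step 2. Increments after a stopping time.} Let $e_n:=e^{i\xi\cdot Y_n}$. As $e_{n+1}=e_nf_K(X_{n+1})$, identity \eqref{key} says that
\[
M_n:=e_nu_K(X_n)-\kappa_K\sum_{j=0}^{n-1}e_j
\]
is an $\{\cF_n\}$-martingale. Let $\theta$ be an $\{\cF_n\}$-stopping time and $k\ge0$ an integer, with $\theta+k\le LK$. Put
\[
\varphi_j:=\E\big[e^{i\xi\cdot(Y_{\theta+j}-Y_\theta)}\,\big|\,\cF_\theta\big],\qquad 0\le j\le k .
\]
Divide the identity $\E[M_{\theta+j}-M_\theta\,|\,\cF_\theta]=0$ by $e_\theta$, and replace both $u_K(X_\theta)$ and $u_K(X_{\theta+j})$ by $1$. By the definition of $\ep_K$ this gives
\[
\E\Big|\varphi_j-1-\kappa_K\sum_{l=0}^{j-1}\varphi_l\Big|\le2\ep_K .
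\]
The sequence $(1+\kappa_K)^j$ satisfies the same recursion without error. Hence the numbers $d_j:=\E|\varphi_j-(1+\kappa_K)^j|$ obey $d_j\le2\ep_K+|\kappa_K|\sum_{l<j}d_l$, and by induction
\[
d_k\le2\ep_K(1+|\kappa_K|)^k\le2\ep_Ke^{LK|\kappa_K|}.
\]
The right hand side tends to $0$ by \eqref{kappa} and \eqref{max}. Using \eqref{kappa} once more, we conclude that
\begin{equation}\label{cf}
\E\big[e^{i\xi\cdot(Y_{\theta_K+k_K}-Y_{\theta_K})}\,\big|\,\cF_{\theta_K}\big]\longrightarrow e^{t\psi(\xi)}\quad\text{in }L^1,
\end{equation}
whenever $\theta_K\le CK$ are stopping times and $k_K\ge0$ are integers with $k_K/K\to t\in[0,\infty)$.

\medskip
{\bf Step 3. Conclusion.} Apply \eqref{cf} with deterministic $\theta_K$ to consecutive increments of $Z^{(K)}$, conditioning successively from the last one. Their joint characteristic function converges to that of the increments of $Z$. So the finite dimensional distributions converge.

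Now let $\eta_K$ and $\delta_K$ be as in \eqref{aldous}. Then $\theta_K:=[K\eta_K]$ is an $\{\cF_n\}$-stopping time, because $[\theta_K\le n]=[\eta_K<(n+1)/K]\in\cF_n$. The increment in \eqref{aldous} is one of the two variables $Y_{\theta_K+k}-Y_{\theta_K}$ with $k=[K\delta_K]$ or $k=[K\delta_K]+1$. By \eqref{cf} with $t=0$, the characteristic function of each of them tends to $1$. Both therefore tend to $0$ in probability, and \eqref{aldous} holds. \qed

\begin{thebibliography}{99}

\bibitem{Al} D. Aldous, \emph{Stopping times and tightness}, Ann. Probab. 6 (1978), 335--340.

\bibitem{BMS} P. Becker-Kern, M. M. Meerschaert, H.-P. Scheffler, \emph{Limit theorems for coupled continuous time random walks}, Ann. Probab. 32 (2004), 730--756.

\bibitem{Bi} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{BE} B. M. Brown, G. K. Eagleson, \emph{Martingale convergence to infinitely divisible laws with finite variances}, Trans. Amer. Math. Soc. 162 (1971), 449--453.

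\bibitem{CM} P. Cattiaux, M. Manou-Abi, \emph{Limit theorems for some functionals with heavy tails of a discrete time Markov chain}, ESAIM Probab. Stat. 18 (2014), 468--482.

\bibitem{DR} R. Durrett, S. I. Resnick, \emph{Functional limit theorems for dependent variables}, Ann. Probab. 6 (1978), 829--846.

\bibitem{EJV} M. El Machkouri, A. Jakubowski, D. Voln\'y, \emph{Stable limits for Markov chains via the Principle of Conditioning}, Stochastic Process. Appl. 130 (2020); arXiv:1808.04329.

\bibitem{GL} M. I. Gordin, B. A. Lif\v sic, \emph{Central limit theorem for stationary Markov processes}, Dokl. Akad. Nauk SSSR 239 (1978), 766--767.

\bibitem{HP} L. Herv\'e, F. P\`ene, \emph{The Nagaev--Guivarc'h method via the Keller--Liverani theorem}, Bull. Soc. Math. France 138 (2010); arXiv:0901.4617.

\bibitem{JK} M. Jara, T. Komorowski, \emph{Limit theorems for some continuous-time random walks}, Adv. in Appl. Probab. 43 (2011). Statements are numbered as in the arXiv preprint, version 3.

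\bibitem{JKO} M. Jara, T. Komorowski, S. Olla, \emph{Limit theorems for additive functionals of a Markov chain}, Ann. Appl. Probab. 19 (2009), 2270--2300.

\bibitem{Ka} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.

\bibitem{Ku} T. G. Kurtz, \emph{Semigroups of conditioned shifts and approximation of Markov processes}, Ann. Probab. 3 (1975), 618--642.

\bibitem{MZ} M. Magdziarz, P. \.Zebrowski, \emph{Limit theorems for continuous-time random walks with continuous paths}, arXiv:1305.4058.

\bibitem{MS} M. M. Meerschaert, H.-P. Scheffler, \emph{Triangular array limits for continuous time random walks}, Stochastic Process. Appl. 118 (2008), 1606--1633.

\bibitem{MW} E. W. Montroll, G. H. Weiss, \emph{Random walks on lattices II}, J. Math. Phys. 6 (1965), 167--181.

\bibitem{SH} P. Straka, B. I. Henry, \emph{Lagging and leading coupled continuous time random walks, renewal times and their joint limits}, Stochastic Process. Appl. 121 (2011), 324--336; arXiv:1005.2369.

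\bibitem{TK} M. Tyran-Kami\'nska, \emph{Convergence to L\'evy stable processes under some weak dependence conditions}, Stochastic Process. Appl. 120 (2010), 1629--1650.

\bibitem{Wh} W. Whitt, \emph{Stochastic-Process Limits}, Springer, 2002.

\end{thebibliography}

\end{document}
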